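\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Kawazumi--Zhang invariant in genus three]{A double Eichler integral representation for the Kawazumi--Zhang and Faltings invariants of genus-three Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In genus two, Pioline identified the Kawazumi--Zhang invariant $\varphi$ with a Theta lift, and deduced its Fourier expansion and a holomorphic prepotential. We solve the corresponding problem in genus three. Both $\varphi$ and the Faltings invariant are given by closed formulae in three holomorphic prepotentials, which are single and double Eichler integrals of the Teichm\"uller modular form $\chi_{4,0,-1}$. All integration constants are determined. This gives the complete Fourier expansion of both invariants at the tetrahedral degeneration, including a term in $\zeta(3)$. The coefficients of the prepotentials follow from those of the dilogarithm by a quadratic recursion. We also show that no non-zero polynomial in the Laplacian annihilates $\varphi$ in genus three, so that the Theta lift itself does not extend.
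\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface, with Arakelov Green function $g(z,z')\sim\log|z-z'|$ and an orthonormal basis $\psi_k$ of holomorphic differentials. The invariant of Kawazumi and Zhang \cite{Kaw,Zh} is
\begin{equation}\label{defphi}
\varphi=4\pi\sum_{k,m}\cE\big(\tfrac i2\psi_k\bar\psi_m,\tfrac i2\psi_m\bar\psi_k\big),\qquad
\cE(\beta,\beta')=-\frac1{2\pi}\int_{\Sigma\times\Sigma}g(z,z')\,\beta(z)\beta'(z').
\end{equation}
We set $d^c=i(\bar\pa-\pa)$. If $\beta=dd^ch$, then $\cE(\beta,\beta)=-\int h\beta$ is the Dirichlet energy of $h$.

In genus two, $\varphi$ is an eigenfunction of the Laplacian on the Siegel upper half-space \cite{DGPR}. Pioline \cite{Pi} used this to prove that it is the Theta lift of the weak Jacobi form of weight $-2$. He deduced its full Fourier expansion, that of the Faltings invariant $\delta_F$, and a holomorphic prepotential from which $\varphi$ is recovered by a Maass operator. He also asked what becomes of the differential equations in higher genus.

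Later results in higher genus are of two kinds. The first are integral formulae. Wilms \cite{Wi} expressed $\varphi$ and $\delta_F$ through integrals over the Jacobian and its theta divisor. In genus three his main identity reads
\begin{equation}\label{wilms}
\delta_F=-24I+2\varphi-24\log2\pi,
\end{equation}
where $I$ is the mean of $\log\|\theta\|$ over the Jacobian. De Jong \cite{dJF} found further genus-three formulae, with an integral of Frobenius' theta function. The second kind are asymptotic. When a genus-three surface acquires one non-separating node, with plumbing parameter of modulus $e^{-2\pi L}$, one has \cite{We,dJA}
\begin{equation}\label{nonsep}
\varphi=\tfrac{2\pi}9L+O(1),\qquad \delta_F=\tfrac{22\pi}9L-6\log L+O(1).
\end{equation}
The power corrections to $\varphi$ in this limit are known in any genus \cite{DGP}, and so is the leading term in an arbitrary one-parameter degeneration \cite{dJS,Wi2}. To our knowledge, no analogue of Pioline's explicit expansion has been found beyond genus two.

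The purpose of this paper is to obtain it in genus three. The input replacing the Jacobi form is the Teichm\"uller modular form $\chi=\chi_{4,0,-1}$ of \cite{CFG}. It is a quartic form $\chi(\Omega;x)$ in $x\in\C^3$, whose zero locus is the canonical curve with period matrix $\Omega$. Let $D$ be the derivative in the direction $xx^T$. We construct a scalar $W(\Omega)$ and a quadratic form $F(\Omega;x)$, both holomorphic, such that
\[
D^2W=\chi,\qquad DF=W\chi,\qquad
\varphi=\tfrac{16\pi}9\Im\Box F-16\pi\cA[W]-\tfrac{8\pi}3\cB[W].
\]
Here $\Box$ is a Maass operator, and $\cA,\cB$ are explicit quadratic expressions in the derivatives of $W$. A third prepotential $K$ gives $\delta_F$. This is Theorem \ref{main} in \S\ref{sthm}. The prepotentials are given by explicit series near the degeneration to four lines, and by analytic continuation elsewhere. The algebra is set up in \S\ref{salg}. In \S\ref{smore} we derive the recursion for the coefficients and the obstruction to a Theta lift.

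Several ingredients come from earlier work. The function $W$ is a component of Harris' harmonic volume \cite{Ha}. The proportionality of $D^2W$ and $\chi$ is due to Collino--Pirola and Hain \cite{CP,Hain}. Deng \cite{De} has recently used it in this scalar form to study torsion of the Ceresa class. Lemma \ref{lPhi} below is an equation of the type obtained by Kawazumi \cite{Kaw}, and by Goncharov \cite{Go} for general Hodge correlators; see also \cite{DESZ}. We prove it directly because we need its exact normalization. Building single-valued modular functions from iterated Eichler integrals follows the example of Brown \cite{Br} in genus one. What is new here is the integration of these equations in closed form, through $F$ and $K$, and the evaluation of all constants.

\section{Polynomials and Maass operators}\label{salg}

For symmetric $3\times3$ matrices let $A^\#$ be the adjugate, and put $A\times B=(A+B)^\#-A^\#-B^\#$. The symmetric matrix of derivatives $\pa$ is defined by $df=\tr(\pa f\,dZ)$, so that $D=x^T\pa x$. Quadratic forms in $x$ are identified with symmetric matrices. A quartic form $\chi$ is identified with a symmetric tensor, and we write $\chi(A)_{ij}=\chi_{ijkl}A_{kl}$ and $\chi(A,B)=\tr(\chi(A)B)$. We shall use the identities
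\begin{equation}\label{cayley}
\pa^\#\tr(CZ^\#)=\tfrac32C,\qquad(\det\pa)\det Z=3,\qquad
\operatorname{Tr}\big(E\mapsto B\times(C\times E)\big)=3\tr(BC).
\end{equation}

\subsection{Two spaces of polynomials}

Let $H$ be a complex symplectic space with real symplectic basis $e_i,e_i'$, $i=1,2,3$. For symmetric $Z$ put
\[
\alpha(Z)=e+Ze',\qquad b(Z,x)=x_1\alpha_2\alpha_3+x_2\alpha_3\alpha_1+x_3\alpha_1\alpha_2\in\Lambda^2H .
\]
Let $V$ be the space of polynomials $p(Z)=m(\alpha_1\alpha_2\alpha_3)$ with $m\in(\Lambda^3H)^*$. Let $Q$ be the space of polynomials in $(Z,x)$ that are quadratic forms in $b(Z,x)$. Both are $Sp(H)$-modules, and $V_\R,Q_\R$ denote their elements with real coefficients. The elements of $V$ are $p=a+\tr(BZ)+\tr(CZ^\#)+d\det Z$, and the invariant symplectic form is
\[
\langle p,p'\rangle=ad'-da'-\tr(BC'-CB').
\]

Define the Wronskian $[p,p']=p\,Dp'-p'Dp$. Since $b\alpha_i=x_i\alpha_1\alpha_2\alpha_3$ and $\sum x_i\,be_i'=D(\alpha_1\alpha_2\alpha_3)$,
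\begin{equation}\label{wron}
[p,p']=\sum_i\big(m(b\alpha_i)\,m'(be_i')-m(be_i')\,m'(b\alpha_i)\big).
\end{equation}
The right side is the symplectic product of the contractions of $m$ and $m'$ with $b$. Hence $[p,p']\in Q$.

\begin{lemma}\label{lQ}
$Q$ consists of all polynomials $r(Z,x)$, quadratic in $x$, with $Dr=0$. It is spanned by Wronskians.
\end{lemma}

\begin{proof}
For $x\ne0$ the fibres of $b$ are the lines $Z+\C xx^T$. Its values represent the isotropic planes that meet the span of the $e_i'$ trivially. The other isotropic planes have codimension two in the isotropic Grassmannian. A solution $r$ therefore extends to a global section of $\mathcal O(2)$. These sections form an irreducible module by the Borel--Weil theorem, and the Wronskians span a non-zero submodule.
\end{proof}

\subsection{Centred coordinates}

Fix $\Omega$ in the Siegel upper half-space $\cH_3$, and set
\[
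Y=\Im\Omega,\qquad R=(2iY)^{-1},\qquad u=Z-\Omega,\qquad M=1+uR,\qquad v=M^{-1}u .
\]
The vectors $\alpha=\alpha(\Omega)$ and $\gamma=-R\bar\alpha$ form a symplectic basis, and $\alpha(Z)=M(\alpha+v\gamma)$. In this basis $p\in V$ and $r\in Q$ become
\[
p^\flat(v)=(\det M)^{-1}p(Z),\qquad r^\flat(v,x)=(\det M)^{-2}r(Z,Mx).
\]
If $\alpha$ spans $H^{1,0}$, the Hodge decompositions of $V$ and $Q$ are thus the gradings by degree in $v$. We apply the same formulae to arbitrary holomorphic germs at $\Omega$. They respect Wronskians, because $dZ=M\,dv\,M^T$.

For a scalar germ $W$, let $\hat W\in V$ be the $GL_3$-equivariant projection of its Taylor series onto the minors of $u$. By \eqref{cayley},
\[
\hat W=W+\tr(u\,\pa W)+\tfrac23\tr(u^\#\pa^\#W)+\tfrac13\det u\,(\det\pa)W .
\]
This projection commutes with $\flat$. Indeed, the only possible discrepancy is an invariant bilinear in $D^2W$ and $R$, and there is none. Hence $W\mapsto\hat W$ is $Sp(6,\R)$-equivariant. Using $M^{-1}=1-vR$, one finds $\hat W^\flat=W+\tr(W_1v)+\tr(W_2v^\#)+W_3\det v$, where
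\begin{equation}\label{Wk}
\begin{gathered}
W_1=\pa W-WR,\qquad W_2=\tfrac23\pa^\#W-R\times\pa W+WR^\#,\\
W_3=\tfrac13(\det\pa)W-\tfrac23\tr(R\,\pa^\#W)+\tr(R^\#\pa W)-W\det R .
\end{gathered}
\end{equation}
For $p\in V_\R$, the relations $\bar\alpha=-R^{-1}\gamma$ and $\bar\gamma=R\alpha$ give
\begin{equation}\label{real}
p_2=\frac{Y\bar p_1Y}{2i\det Y},\qquad p_3=\frac{\overline{p(\Omega)}}{8i\det Y}.
\end{equation}

For a germ $F$ with values in quadratic forms, define $\Box F=\tr(\pa^\#F^\flat)|_{v=0}$. By \eqref{cayley}, $\tr\pa^\#$ sends $v^\#$, $\tr(Bv)\,C\times v$ and $\tr(Cv^\#)B$ to $9$, $3\tr BC$ and $\frac32\tr BC$. By invariance, the other Taylor components of two germs $W,W'$ do not contribute to $\Box[W,W']$. Therefore
\begin{equation}\label{boxw}
\begin{split}
\Box[W,W']&=9(WW_3'-W'W_3)+\tfrac32\tr(W_1W_2'-W_1'W_2)\\
&=\tfrac{21}2(WW_3'-W'W_3)-\tfrac32\langle\hat W,\hat W'\rangle .
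\end{split}
\end{equation}
With \eqref{real} and Lemma \ref{lQ}, this shows that \emph{$\Box$ takes real values on $Q_\R$}. Explicitly,
\begin{equation}\label{box}
\Box F=\tr\Big[\big(\pa^\#-\tfrac72R\times\pa+\tfrac{21}2R^\#\big)F\Big].
\end{equation}
Invariance allows only these three terms. Their coefficients follow by applying \eqref{boxw} to $[1,\tr Bu]=B$ and $[1,\tr Cu^\#]=C\times u$.

Finally, put
\begin{equation}\label{AB}
\cA[W]=\Im(WW_3)+\frac{|W|^2}{8\det Y},\qquad
\cB[W]=\Im\tr(W_1W_2)+\frac{\tr(YW_1Y\bar W_1)}{2\det Y}.
\end{equation}
If $\nu\in V_\R$ and $\nu-W=O(u^2)$, then \eqref{real} and \eqref{boxw} give
\begin{equation}\label{ABnu}
\Im\Box[W,\nu]=-9\cA-\tfrac32\cB,\qquad\Im\langle\hat W,\nu\rangle=\cB-\cA .
\end{equation}

\section{The Kawazumi--Zhang invariant as a double Eichler integral}

\subsection{The harmonic volume as an Eichler integral}

Let $\chi_{18}$ and $\chi_{4,0,8}$ be the Siegel cusp forms of degree three normalized as in \cite[\S\S3--4]{CFG}, where they are expressed through theta functions. Put
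\[
\chi=\chi_{4,0,8}/\sqrt{-\chi_{18}},\qquad\|\chi_{18}\|=(\det Y)^9|\chi_{18}| .
\]
The points of $\cH_3$ with $\chi_{18}\ne0$ are the period matrices of non-hyperelliptic surfaces.

Let $\pi$ be the family of marked surfaces over a simply connected open subset of this locus. Using a local holomorphic base point, write the Abel map as $s+\Omega s'$ with $s,s'$ real. We realize the basis $e,e'$ of $H=H^1(\Sigma,\C)$ by the closed forms $ds,ds'$ on the total space. They are harmonic on the fibres, and $\alpha(\Omega)$ has type $(1,0)$ on the total space.

Forms with values in a variation of Hodge structure are bigraded by total type. Accordingly $d=d'+d''$ \cite[\S1]{Zu}, and we put $d^c=i(d''-d')$. These operators are derivations and commute with the fibre integral $\pi_*$. The $H^*$-valued form $(ds,ds')$ and its powers are closed and of pure type, so $d'$ and $d''$ annihilate them.

The harmonic volume is the $V_\R$-valued function $\nu$ defined, up to a constant, by
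\[
d\nu(Z)=\pi_*(\alpha_1\alpha_2\alpha_3).
\]
This is independent of the base point, since $\int_\Sigma\alpha_i\alpha_j=0$. It is a real lift of half the normal function of the Ceresa cycle. By purity, $\pa\nu$ has degree one in $v$ and $\bar\pa\nu$ has degree two. In particular $d\nu=O(u)$. It follows that
\[
W(\Omega)=\nu_\Omega(\Omega)
\]
is holomorphic, and that $\nu_\Omega(Z)-W(Z)=O(u^2)$.

The Green--Griffiths invariant of $\nu$ is the Hessian of $W$ modulo Hessians of elements of $V$, that is, the quartic $D^2W$. Hain's theorem \cite[Theorem 2]{Hain} identifies it with a non-zero multiple of $\chi$ (see also \cite[\S3]{De}):
\begin{equation}\label{hain}
D^2W=\kappa\chi,\qquad\kappa\in\C^* .
\end{equation}
We shall find $\kappa=\pm1$. Equation \eqref{hain} makes $\hat W$ an Eichler integral:
\begin{equation}\label{eichler}
d\hat W=\kappa\,\tr\Big[\big(u+\tfrac12u^\#\times\pa+\tfrac15\det u\;\pa^\#\big)\chi(d\Omega)\Big],
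\end{equation}
where the derivatives act on $\chi$. Indeed, with $D^2W$ in place of $\kappa\chi$, this holds for every germ. It suffices to test it on $e^{\tr S\Omega}$, using $\tr(S^\#(E\times u))=\tr SE\,\tr Su-\tr SESu$ and $S\times SES=S^\#\tr SE-E\det S$. In particular, the kernel of $D^2$ is $V$.

\subsection{A second prepotential}

For fixed $(Z,x)$, the two-form $b(Z,x)$ has integral zero on each fibre. Its energy
\[
\Phi(Z,x)=\cE\big(b(Z,x),b(Z,x)\big)
\]
defines a $Q_\R$-valued function of $\Omega$. Only the $(1,1)$ part of $b$ contributes, so $\Phi$ has degree two in $v$.

\begin{lemma}\label{lPhi}
One has $dd^c\Phi=-d[\nu,d\nu]$ and $\Box\Phi=-\frac9{16\pi}\varphi$.
\end{lemma}

\begin{proof}
Let $\beta$ be the square of $(ds,ds')$, viewed as a two-form with values in the dual of the primitive part of $\Lambda^2H$. Choose a smooth real section $h$ of type $(-1,-1)$ with $\beta=dd^ch$ on each fibre. Then $\rho=\beta-dd^ch$ vanishes on fibres, and $d'\rho=d''\rho=0$. Write $\rho=\sum dy_a\wedge\rho_a$ modulo terms with two differentials from the base. The two equations say that each $\rho_a$ is $\pa$- and $\bar\pa$-closed on the fibres, hence harmonic.

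The periods of $\rho_a$ are known. For $\xi\in H$ we have $\pi_*(h\xi)=0$ for reasons of degree, so $\pi_*(\rho(b)\xi)=\pi_*(b\xi)$. The bilinear relations in the basis $\alpha(Z),e'$, together with \eqref{wron}, now give
\[
\pi_*\big(\rho(b)^2\big)=-\sum_{a,c}dy_a\wedge dy_c\int_\Sigma\rho_a(b)\,\rho_c(b)=-2\,d\nu\wedge D\,d\nu=-d[\nu,d\nu].
\]
On the other hand $\pi_*(h\otimes\rho)=0$, and so
\[
\pi_*(\rho\otimes\rho)=\pi_*(\beta\otimes\rho)=\pi_*(\beta\otimes\beta)-dd^c\pi_*(\beta\otimes h).
\]
Evaluate on $b\otimes b$. The first term vanishes because $b$ is decomposable, and the second gives $dd^c\Phi$. This proves the first identity.

Next, $\Phi^\flat$ is the energy of $\sum\epsilon_{ikl}\,x_i\,\alpha_k(v\gamma)_l$. By \eqref{defphi}, $\varphi=4\pi\sum\cE(\alpha_k\gamma_m,\alpha_m\gamma_k)$. The form $\sum\alpha_k\gamma_k$ is a multiple of the Arakelov form, so it lies in the kernel of $\cE$. Thus the tensor $\cE(\alpha_k\gamma_m,\alpha_l\gamma_n)$ is a linear combination of squares $A_{km}A_{ln}$ of traceless matrices. By linearity and $GL_3$-invariance, it suffices to compare the two sides for $A=\operatorname{diag}(a_1,a_2,a_3)$. Then $\Phi^\flat=(x_1(a_2-a_3)v_{23}+\text{cyclic})^2$ and
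\[
\Box\Phi=-\big(\tfrac12+\tfrac14\big)\sum_{\rm cyclic}(a_2-a_3)^2=-\tfrac94\tr A^2,
\]
whereas $\varphi=4\pi\tr A^2$.
\end{proof}

By the lemma there is a $Q_\R$-valued function $\Xi$ with $d\Xi=d^c\Phi+[\nu,d\nu]$. Put $\Psi=\Xi-i\Phi$. Regard $W=W(Z)$ as a germ independent of $\Omega$. Then
\[
d\big(\Psi-[W,\nu]\big)=[\nu-W,d\nu]-2i\,d'\Phi=O(u^2),
\]
because $d'\Phi$ has components of degrees two and three only. Let $F(\Omega)$ be the value of $\Psi_\Omega-[W,\nu_\Omega]$ at $Z=\Omega$. Differentiating this definition twice shows that $F$ is holomorphic and that
\begin{equation}\label{jet}
\Psi_\Omega(Z)=F(Z)+[W,\nu_\Omega](Z)+O(u^3).
\end{equation}

We apply two operators to \eqref{jet} at $Z=\Omega$. The first is $D$, for which $D\Psi=0$ and $D[W,\nu]=-\nu D^2W$. The second is $\Im\Box$, for which $\Im\Box\Psi=-\Box\Phi$. With Lemma \ref{lPhi} and \eqref{ABnu}, we obtain
\begin{equation}\label{local}
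DF=W\,D^2W,\qquad\varphi=\tfrac{16\pi}9\Im\Box F-16\pi\cA[W]-\tfrac{8\pi}3\cB[W].
\end{equation}
The constants in $\nu$ and $\Xi$ are arbitrary. Changing them has the effect
\begin{equation}\label{gauge}
(W,F)\longmapsto(W+p,\;F+[p,W]+r),\qquad p\in V_\R,\ r\in Q_\R .
\end{equation}
Hence $(W,F)$ continues analytically along every path on which $\chi_{18}\neq0$. The differential equations leave complex constants undetermined, and we now fix them.

\subsection{The tetrahedral degeneration}

Put $x_4=-x_1-x_2-x_3$. The quartic $\chi_0=x_1x_2x_3x_4$ defines a stable curve whose dual graph is a tetrahedron. Its six nodes are the points $\ell_{ij}$, $1\le i<j\le4$, with $x_i=1$, $x_j=-1$ and the other two coordinates zero. Write
\[
\Omega=\sum_{i<j}\tau_{ij}\,\ell_{ij}\ell_{ij}^T,\qquad q_{ij}=e^{2\pi i\tau_{ij}},\qquad L_{ij}=\Im\tau_{ij},\qquad n[x]=\sum_{i<j}n_{ij}x_ix_j\quad(n\in\Z^6).
\]
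Then $Dq^n=-2\pi i\,n[x]\,q^n$. Up to units, the $q_{ij}$ are the plumbing parameters of the nodes \cite[Ch.~III]{Fay}.

The forms $\chi_{4,0,8}$ and $\chi_{18}$ vanish to orders one and two at infinity, so they are divisible by $\prod q_{ij}$ and $\prod q_{ij}^2$. The expansions in \cite[\S\S3--4]{CFG} show that $\chi_{18}=-\prod q_{ij}^2\cdot(1+O(q))$, and that $\chi=\chi_0+O(q)$ is holomorphic at $q=0$. More precisely, at $q_{14}=q_{24}=q_{34}=0$ and with $(a,b,c)=(q_{12},q_{13},q_{23})$, they give
\begin{equation}\label{cfg}
\chi=\frac{\sum\Big(\frac{a(1-b)(1-c)}{1-a}\,x_1^2x_2^2-(1+ab-ac-bc)\,x_1^2x_2x_3\Big)}{\sqrt{(1-ab-bc-ca)^2+4abc(2-a-b-c)}},
\end{equation}
where the sum is over cyclic permutations of the indices $1,2,3$.

\subsubsection{The form of the prepotentials}

We work on the tube where all $L_{ij}$ are large. A shift $\tau_{ij}\mapsto\tau_{ij}+1$ only changes the marking, so it acts on $(W,F)$ as in \eqref{gauge}. The fourth derivatives of $W$ are therefore periodic. Thus $W$ is a polynomial plus a Laurent series in $q$ without constant term. Equation \eqref{hain} then forces
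\begin{equation}\label{cn}
\chi=\chi_0+\sum_{n>0}c(n)\,n[x]^2q^n
\end{equation}
for some scalars $c(n)$, where $n>0$ means $n\in\Z_{\ge0}^6\setminus\{0\}$. It also gives $W=\kappa(P+w)+p$ with $p\in V$ and
\begin{equation}\label{Pw}
P=\tfrac12\chi_0(\Omega,\Omega),\qquad w=(2\pi i)^{-2}\sum_{n>0}c(n)q^n .
\end{equation}

The shifts change $\kappa P+p$ by real polynomials, so this polynomial is real up to an additive constant. In particular $\kappa$ is real. To remove the constant, take the mirror image of the surface and reverse its $B$-cycles. The result has period matrix $-\bar\Omega$ and potential $-\overline{W(\Omega)}$. By Torelli's theorem, marked surfaces with the same period matrix differ at most by the sign of the marking. Hence $\overline{W(-\bar\Omega)}\in\pm W+V_\R$. The term $\kappa P$ forces the plus sign, and then $p$ is real. We may take $p=0$.

Next we solve $DF_P=P\chi_0$. Consider the real cubic polynomials
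\begin{align*}
t_0&=\chi_0(\Omega,\Omega)\,\chi_0(\Omega,xx^T),&t_1&=x^T\chi_0(\Omega)\,\Omega\,\chi_0(\Omega)\,x,\\
t_2&=\tr\big(\chi_0(xx^T)\,\Omega\,\chi_0(\Omega)\,\Omega\big),&
t_3&=x_ix_{i'}(\chi_0)_{ijkl}(\chi_0)_{i'j'k'l'}\Omega_{jj'}\Omega_{kk'}\Omega_{ll'} .
\end{align*}
The operator $D$ replaces one factor $\Omega$ by $xx^T$. All resulting terms other than $P\chi_0$ cancel for
\begin{equation}\label{FP}
F_P=\tfrac12t_0-t_1+t_2-\tfrac13t_3 .
\end{equation}

By \eqref{gauge}, the shifts change $F-\kappa^2(F_P+[P,w])$ by real polynomials. This difference is again a Laurent series plus a polynomial which is real up to a constant. By \eqref{local}, its image under $D$ is $\kappa^2(2w\chi_0+wD^2w)$. The polynomial is thus annihilated by $D$, and lies in $Q$ by Lemma \ref{lQ}. Discarding its real part, we arrive at
\[
F=\kappa^2\big(F_P+[P,w]+f\big)+iC(x).
\]
Here $C$ is a constant real quadratic form, and
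\begin{equation}\label{rec}
f=(2\pi i)^{-3}\sum_{n>0}f_n(x)q^n,\qquad
-n[x]\,f_n(x)=2c(n)\chi_0(x)+\sum_{\substack{n'+n''=n\\ n',n''>0}}c(n')c(n'')\,n''[x]^2 .
\end{equation}

\subsubsection{The leading term}\label{slead}

Put
\begin{gather*}
T=\chi_0(Y,Y),\qquad G_0=T^2,\qquad G_2=\tr\big((Y\chi_0(Y))^2\big),\\
G_4=(\chi_0)_{ijkl}(\chi_0)_{i'j'k'l'}Y_{ii'}Y_{jj'}Y_{kk'}Y_{ll'},\qquad
J=\frac{2\chi_0\big(Y,Y(\Im\pa w)Y\big)-T\tr(Y\Im\pa w)}{\det Y}.
\end{gather*}
We evaluate \eqref{local} at a given point. By \eqref{gauge} and Lemma \ref{lQ}, we may translate the arguments of $P$ and $F_P$ by $-\Re\Omega$. By $GL(3,\R)$-covariance we may then assume $Y=1$. With $N=\chi_0(1)$, equation \eqref{Wk} gives
\[
P=-\tfrac T2,\quad P_1=i\big(N-\tfrac T4\big),\quad P_2=\tfrac N2-\tfrac{3T}8,\quad P_3=-\tfrac{3iT}{16},\quad w_1=\pa w+\tfrac i2w .
\]
Hence $\cA[P]=\frac18G_0$ and $\cB[P]=G_2-\frac38G_0$.

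We have $\tr\pa^\#t_j=0$, since each $\epsilon$-tensor in $\tr\pa^\#$ would meet one of the two symmetric tensors twice. The other two terms of \eqref{box}, evaluated at the identity matrix, are
\[
\begin{array}{c|cccc}
&t_0&t_1&t_2&t_3\\ \hline
\tr t_j&G_0&G_2&G_2&G_4\\
\tr((1\times\pa)t_j)&2(G_0-G_2)&\frac12(G_2-G_0)&G_2-G_4&\frac32(G_4-G_2)
\end{array}
\]
At $\Omega=i$ these rows enter $\Im\Box$ with coefficients $\frac{21}8$ and $-\frac74$. So $\Im\Box F_P=\frac74G_4-\frac{21}{16}G_0$.

By \eqref{boxw}, the terms bilinear in $P$ and $w$ in $\Im\Box[P,w]-9\cA-\frac32\cB$ add up to
\[
\tfrac92T\Re w-\tfrac32\tr\big((2N-T)\Im w_1\big)=\tfrac{21}4T\Re w-\tfrac32J .
\]
Those in $\cB-\cA+\Im\langle\hat P,\hat w\rangle$ add up to $\frac T2\Re w+\tr((2N-T)\Im w_1)=J$. Restoring $Y$, we find
\begin{equation}\label{phitilde}
\begin{gathered}
\varphi=\kappa^2\tilde\varphi-\frac{14\pi\tr(YC)}{3\det Y},\\
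\tilde\varphi=\frac{2\pi}9\,\frac{14G_4-12G_2-15G_0}{\det Y}+\frac{28\pi}3\,\frac{T\Re w}{\det Y}-\frac{8\pi}3J
+\frac{16\pi}9\Im\Box f-16\pi\cA[w]-\frac{8\pi}3\cB[w],
\end{gathered}
\end{equation}
and
\begin{equation}\label{BA}
(\cB-\cA)[P+w]+\Im\langle\hat P,\hat w\rangle=\frac{G_2-\frac12G_0}{\det Y}+J+(\cB-\cA)[w].
\end{equation}

Now let $L=L_{34}\to\infty$, with the other five lengths fixed, equal and large. The matrix $S=\chi_0(\ell_{34}\ell_{34}^T)$ has $S_{12}=S_{21}=-\frac1{12}$ and no other non-zero entries. With $\sigma_1=(\tr SY)^2$ and $\sigma_2=\tr((SY)^2)$,
\[
(G_0,G_2,G_4)=L^2\,(4\sigma_1,\ \sigma_1+\sigma_2,\ 6\sigma_2)+O(L),\qquad \det Y=72(\sigma_2-\sigma_1)L+O(1).
\]
The first terms of $\tilde\varphi$ and of \eqref{BA} therefore have slopes $\frac{2\pi}9$ and $\frac1{72}$ in $L$. The remaining terms are linear in $L$ up to $O(1)$, with slopes that tend to zero as the other lengths grow. Comparison with \eqref{nonsep} gives $\kappa^2=1$. Reversing the marking if necessary, we take $\kappa=1$.

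\subsubsection{The constant $\zeta(3)$}

Take all $\tau_{ij}=iL$, and restrict $\Phi$ to the line $Z=\lambda Y$. The restriction is a quartic in $\lambda$ with double zeros at $\pm i$. It therefore equals $\cE(\beta_x,\beta_x)(\lambda^2+1)^2$, where
\[
\beta_x=x_1\Im\omega_2\wedge\Im\omega_3+\text{cyclic}
\]
and the $\omega_i$ are the normalized differentials.

Consider the coefficient of $(\lambda^2+1)^2$ in the basis $(\lambda-i)^k(\lambda+i)^{4-k}$. It is a real functional on quartics, it depends only on the $2$-jet at $\lambda=i$, and its value on $1$ is $\frac38$. Apply it to \eqref{jet}. The terms built from $P$ and $F_P$ alone are homogeneous of degree three in $L$, so
\begin{equation}\label{elim}
\cE(\beta_x,\beta_x)=\mathrm{const}\cdot L^3-\tfrac38C(x)+o(1).
\end{equation}

We compute the same limit on the surface, for real $x$. On the line $x_j=0$, choose a coordinate $z$ with the nodes at $0,1,\infty$. There $\beta_x$ tends to
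\[
\pm\frac{x_j}{4\pi^2}\,d\log|z|\wedge d\log|1-z|=\pm\frac{x_j}{8\pi^2}\,dd^c\mathcal D,
\]
where $\mathcal D$ is the Bloch--Wigner dilogarithm. Use a conformal metric that is flat on the necks, with fixed circumference. The convergence is then uniform and exponentially fast up to the middle of each neck, because the $\omega_i$ are holomorphic sections of the relative dualizing sheaf. Also $\mathcal D$ decays exponentially along the necks. Cutting off the four functions $\pm x_j\mathcal D/8\pi^2$ at the middles gives $h_0$ with $\beta_x-dd^ch_0$ exponentially small. The area is $O(L)$, and the first eigenvalue is at least a constant times $L^{-2}$. Hence $\cE(\beta_x,\beta_x)-\int|dh_0|^2\to0$.

On the upper half-plane, let $\theta_1,\theta_2,\theta_3$ be the angles of the triangle $0,1,z$. Then $\mathcal D=\frac12\sum_j\sum_{k\ge1}k^{-2}\sin2k\theta_j$ and $|dd^c\mathcal D|=2\,d\theta_1d\theta_2$. The two half-planes contribute equally, so
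\[
\int_{\mathbb P^1}|d\mathcal D|^2=6\sum_{k\ge1}\frac1{k^2}\int_0^\pi(\pi-\theta)\sin2k\theta\,d\theta=3\pi\zeta(3).
\]
Thus $\cE(\beta_x,\beta_x)\to\frac{3\zeta(3)}{64\pi^3}\sum x_j^2$, and \eqref{elim} gives
\begin{equation}\label{C}
C(x)=-\frac{\zeta(3)}{8\pi^3}\,(x_1^2+x_2^2+x_3^2+x_4^2).
\end{equation}

\subsection{The Faltings invariant}

Put $\Lambda=\delta_F+\frac47\varphi$. Up to an additive constant, this is twelve times Zhang's $\lambda$-invariant. De Jong \cite[Theorem 1.5]{dJ2} showed that $\frac1{\pi i}\pa\bar\pa\lambda$ is the difference between the Hain--Reed form \cite{HR} and the Hodge form. These are constant multiples of $\langle d\nu\wedge d\nu\rangle$ and $dd^c\log\det Y$.

Both $\hat W-\nu$ and $\bar\pa\nu$ are $O(u^2)$, so $\bar\pa\langle\hat W,\nu\rangle=\langle\nu,\bar\pa\nu\rangle$. This equation and its conjugate give
\begin{equation}\label{pot}
dd^c(\cB-\cA)=\langle d\nu\wedge d\nu\rangle .
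\end{equation}
Hence there are real constants $\mu_1,\mu_2$ and local holomorphic functions $K_1$ such that
\[
\Lambda=\mu_1(\cB-\cA)+\mu_2\log\|\chi_{18}\|+\Im K_1 .
\]

\begin{lemma}\label{lK}
The one-form $\eta=dK_1-\mu_1\langle\hat W,d\hat W\rangle$ vanishes.
\end{lemma}

\begin{proof}
Under \eqref{gauge}, both terms of $\eta$ change by $\mu_1d\langle p,\hat W\rangle$. The construction is also equivariant under changes of marking. Thus $\eta$ is a holomorphic one-form on the moduli stack of smooth plane quartics.

On the tube, $\hat P$ is affine in $Z$, and therefore
\begin{equation}\label{dk}
\langle\hat W,d\hat W\rangle=d\langle\hat P,\hat w\rangle+\varpi,\qquad
\varpi=\tfrac43\chi_0(\pa^\#w,d\Omega)+\langle\hat w,d\hat w\rangle .
\end{equation}
The coefficients of $\varpi$ in the frame $d\tau_{ij}$ are power series in $q$ without constant term. The function $K_1-\mu_1\langle\hat P,\hat w\rangle$ has the periodic differential $\eta+\mu_1\varpi$, so it is a linear function plus a Laurent series. By \eqref{nonsep}, its imaginary part grows at most polynomially as any one $L_{ij}\to\infty$. The series thus has no negative powers, and the coefficients of $\eta$ are holomorphic at $q=0$.

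The cotangent bundle is the symmetric square of the Hodge bundle. Using the frame given by Poincar\'e residues, $\eta$ becomes a $GL_3$-equivariant holomorphic map from the smooth quartics in $\Sym^4\C^3\otimes\det^{-1}$ to $\Sym^2\C^3$. We have shown that it extends across the discriminant near $\chi_0$. The discriminant is irreducible, so by the Hartogs--Thullen theorem it extends everywhere. The centre of $GL_3$ forces it to be a homogeneous quadratic polynomial. But $\Sym^2\Sym^4\C^3$ has highest weights $(8,0,0)$, $(6,2,0)$ and $(4,4,0)$, and the required weight $(4,2,2)$ is not among them.
\end{proof}

We return to the limit $L_{34}\to\infty$ of \S\ref{slead}. By \eqref{nonsep}, $\Lambda=\frac{18\pi}7L-6\log L+O(1)$. Also $\log\|\chi_{18}\|=-4\pi L+9\log L+O(1)$. Lemma \ref{lK}, \eqref{dk} and \eqref{BA} then give
\[
9\mu_2=-6,\qquad\frac{\mu_1}{72}-4\pi\mu_2=\frac{18\pi}7 .
\]
So $\mu_2=-\frac23$ and $\mu_1=-\frac{48\pi}7$. Since $\mu_1\ne0$, the form $\varpi$ is closed. Let $k$ be the power series without constant term such that $dk=\varpi$, and put $K=\langle\hat P,\hat w\rangle+k$. Then $\Im K_1=\mu_1\Im K+\mu_0$ with $\mu_0$ constant.

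To find $\mu_0$, take all $\tau_{ij}=iL$. For fixed $s'$, divide the series $\theta(s+\Omega s')$ by its largest term. For $L\ge1$ the quotients lie in a compact family of non-zero periodic entire functions of $s$. The means of their log-moduli over the real torus are bounded. Indeed, as functions of $\Im s$, these means are convex and bounded in $L^1_{\rm loc}$. For almost every $s'$ the quotient tends to $1$. Dominated convergence gives
\[
I=\tfrac14\log\det Y-\mathrm{const}\cdot L+o(1).
\]
On this ray $\varphi$ and $\Lambda+6\log\det Y-\mu_0$ are multiples of $L$, up to $o(1)$. So \eqref{wilms} yields $\mu_0=-24\log2\pi$.

\subsection{The two invariants in terms of prepotentials}\label{sthm}

The series $w,f,k$ arise from the expansion of $\chi$ by products, differentiation, and exact division by $n[x]$. They therefore converge on every polydisc about $q=0$ on which $\chi$ is holomorphic. We have proved the following.

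\begin{theorem}\label{main}
The expansion of $\chi$ has the form \eqref{cn}, the equations \eqref{rec} have solutions $f_n$, and the form $\varpi$ in \eqref{dk} equals $dk$ for a power series $k$ without constant term. With $P,w,F_P$ as in \eqref{Pw} and \eqref{FP}, put
\[
W=P+w,\qquad F=F_P+[P,w]+f-\frac{\zeta(3)}{(2\pi i)^3}\sum_{j=1}^4x_j^2,\qquad K=\langle\hat P,\hat w\rangle+k .
\]
These functions continue analytically along every path in $\cH_3\setminus\{\chi_{18}=0\}$, and satisfy
\[
D^2W=\chi,\qquad DF=W\chi,\qquad dK=\langle\hat W,d\hat W\rangle .
\]
For every non-hyperelliptic Riemann surface of genus three, and on every branch of $(W,F,K)$,
\begin{align*}
\varphi&=\frac{16\pi}9\Im\Box F-16\pi\,\cA[W]-\frac{8\pi}3\,\cB[W],\\
\delta_F&=-\frac47\varphi-\frac{48\pi}7\big(\cB[W]-\cA[W]+\Im K\big)-\frac23\log\|\chi_{18}\|-24\log2\pi,
\end{align*}
where $\Box$, $\cA$ and $\cB$ are given by \eqref{Wk}, \eqref{box} and \eqref{AB}.
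\end{theorem}

The values on hyperelliptic surfaces follow by continuity. Under a change of marking the prepotentials are modular up to the terms \eqref{gauge}, and $K$ changes by $\langle p,\hat W\rangle$ plus a real constant. This is the analogue of the mock modularity found in \cite{Pi}.

Inserting \eqref{C} into \eqref{phitilde}, and using \eqref{BA}, gives the next statement.

\begin{corollary}\label{fourier}
On every polydisc $|q_{ij}|<r_{ij}\le1$ on which $\chi_{18}/\prod q_{ij}^2$ has no zero, one has the convergent expansions
\begin{align*}
\varphi={}&\frac{2\pi}9\,\frac{14G_4-12G_2-15G_0}{\det Y}+\frac{7\zeta(3)}{6\pi^2}\,\frac{\sum L_{ij}}{\det Y}\\
&+\frac{28\pi}3\,\frac{T\Re w}{\det Y}-\frac{8\pi}3J+\frac{16\pi}9\Im\Box f-16\pi\cA[w]-\frac{8\pi}3\cB[w],\\
\delta_F+\frac47\varphi={}&-\frac{48\pi}7\Big(\frac{G_2-\frac12G_0}{\det Y}+J+\cB[w]-\cA[w]+\Im k\Big)-\frac23\log\|\chi_{18}\|-24\log2\pi .
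\end{align*}
As the $L_{ij}\to\infty$ with bounded ratios, the second line is $O(e^{-2\pi\min L_{ij}})$.
\end{corollary}

Apart from $\log\det Y$, every term is a rational function of $Y$ times $q^n\bar q^{n'}$. Collecting terms with the same $n-n'$ gives all Fourier coefficients with respect to $\Re\Omega$.

\section{Complements}\label{smore}

\subsection{A recursion for the coefficients}

Let $\epsilon_{ij}$ be the standard basis of $\Z^6$. Setting $b=c=0$ in \eqref{cfg} gives $c(m\epsilon_{12})=1/m^2$, the coefficients of the dilogarithm. The same holds for every $\epsilon_{ij}$ by symmetry. These data suffice.

\begin{corollary}
The numbers $c(n)$ are rational. They are determined by $c(m\epsilon_{ij})=1/m^2$ and by the congruences
\[
2c(n)\,x_1x_2x_3x_4+\sum_{\substack{n'+n''=n\\ n',n''>0}}c(n')c(n'')\,n''[x]^2\equiv0\pmod{n[x]} .
\]
\end{corollary}

\begin{proof}
The congruence is \eqref{rec}. It determines $c(n)$ from lower terms unless $n[x]$ divides $x_1x_2x_3x_4$. The $x_ix_j$ form a basis of the quadratic forms, so this happens only for $n=m\epsilon_{ij}$.
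\end{proof}

Thus $\chi$, the three prepotentials and $\varphi$ can be expanded to any order without theta functions. The first steps give
\begin{equation}\label{first}
c(\epsilon_{12}+\epsilon_{13})=-1,\qquad c(\epsilon_{12}+\epsilon_{34})=1,\qquad c(\epsilon_{12}+\epsilon_{13}+\epsilon_{23})=2 .
\end{equation}

\subsection{Consistency checks}

None of the following was used in the proof.

The first and third values in \eqref{first} agree with the coefficients of $ab$ and $abc$ in \eqref{cfg}.

When all $L_{ij}=L$, one has $\det Y=16L^3$ and $(G_0,G_2,G_4)=L^4(1,\frac13,5)$. Hence
\[
\varphi=\frac{17\pi}{24}L+\frac{7\zeta(3)}{16\pi^2L^2}+O(e^{-2\pi L}).
\]
The leading term is $\frac{17}{288}$ times the total edge length $12\pi L$. This is Cinkir's value for the regular tetrahedral graph \cite{Ci}.

Finally, Theorem \ref{main} and \eqref{wilms} evaluate the theta integral:
\[
I=\tfrac1{36}\log\|\chi_{18}\|+\tfrac{4\pi}{21}\Im\Box F+\tfrac{2\pi}7\Im K-2\pi\cA[W].
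\]
Let the five lengths other than $L_{12}$ tend to infinity together. Then $\chi_{18}$, $f$ and $k$ contribute $\log|1-q_{12}|$ with coefficients $\frac1{18}$, $-\frac1{21}$ and $-\frac1{126}$. These cancel, in accordance with the continuity of $I$ at $\Omega_{12}=0$.

\subsection{Why there is no Theta lift}

Let $\Delta=4\sum Y_{ik}Y_{jl}\,\pa_{ij}\bar\pa_{kl}$ be the Laplacian on $\cH_3$. Second variations of $\varphi$ in any genus were computed in \cite{Kaw,DGPR}. In terms of the prepotential, the genus-three Laplace equation takes the following form. The norms are the invariant ones which, at $Y=1$, sum the squared moduli of all tensor entries.

\begin{corollary}
On the non-hyperelliptic locus,
\[
(\Delta-7)\varphi=-\frac{16\pi}3\Big(\|\chi\|^2+3\,\Big\|W_2-\frac{Y\bar W_1Y}{2i\det Y}\Big\|^2\Big).
\]
No non-zero polynomial in $\Delta$ annihilates $\varphi$ on a non-empty open set.
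\end{corollary}

\begin{proof}
The Casimir operator acts by a scalar on holomorphic sections of an irreducible homogeneous bundle, and $\Box$ is equivariant. So $\Box F$ is an eigenfunction of $\Delta$. The eigenvalue is $7$, as one sees for constant $F$, where $\Box F$ is a multiple of $\tr(YF)/\det Y$.

Both sides of the asserted equation are invariant under \eqref{gauge}. At a given point we may thus assume $W=\pa W=0$, and also $Y=1$. Then $\cA$, $\Delta\cA$ and $\cB$ vanish there, so $(\Delta-7)\varphi=-\frac{8\pi}3\Delta(\cB-\cA)$. By \eqref{pot} and \eqref{real}, $\Delta(\cB-\cA)=2\|\pa\nu\|^2$, where $\pa\nu$ is now the Hessian of $W$:
\[
(E,E')\longmapsto\chi(E,E')+\tr\big(W_2(E\times E')\big).
\]
The two summands are orthogonal. By \eqref{cayley}, the second has squared norm $3\|W_2\|^2$. This proves the equation.

Let $t$ be a local equation of the hyperelliptic divisor in Teichm\"uller space, so that $t^2$ is a coordinate on $\cH_3$. Since $\nu$ is real-analytic in $t$, we have $(\Delta-7)\varphi=A_1|t|^{-2}$ with $A_1$ real-analytic. Moreover $A_1$ does not vanish identically on $t=0$, because $\chi$ has a simple pole there \cite{CFG,Hain}. Now $\pa_y\bar\pa_y|y|^{-m}=\frac{m^2}4|y|^{-m-2}$. Applied with $y=t^2$, this shows by induction that
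\[
(\Delta-7)^j\varphi=A_j|t|^{2-4j},
\]
with $A_j$ real-analytic and not identically zero on $t=0$. These functions and the bounded function $\varphi$ are linearly independent near the divisor. By analyticity they are independent on every open set.
\end{proof}

The theta kernel used in \cite{Pi} intertwines the Laplacians in its two variables. Away from its singularities, the lift of an eigenform through any such kernel is annihilated by a polynomial in $\Delta$. Hence in genus three $\varphi$ is not a finite sum of such lifts.

\end{document}
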